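\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,slashed}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\LV}{\overline{\mathcal{L}}_V}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf The nonabelian tensor multiplet in loop space without dimensional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a nonabelian $(1,0)$ tensor multiplet in loop space whose fields depend on all six spacetime coordinates. In the loop algebra construction of Bak and Gustavsson every field has to be invariant along a vector field $n$. We show that this is needed for only one combination of the fields, which is locally pure gauge. On any Lorentzian six-manifold with a nowhere vanishing chiral conformal Killing spinor we obtain four real supersymmetries that close off-shell, all the bosonic and fermionic equations of motion, and a local Weyl invariant cubic action. Up to zero modes along the lightlike Dirac current $V$, the free limit is the selfdual tensor multiplet and the reduction along a spacelike conformal Killing vector $n$ is five-dimensional super Yang-Mills. The construction is classical, and the interaction depends on $V$ and $n$.
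\end{abstract}

\section{Introduction}
On loop space a two-form gauge potential $B_{MN}$ turns into a one-form, and for a one-form we know what a nonabelian gauge symmetry is. Bak and Gustavsson \cite{BG} have applied this idea to the six-dimensional $(1,0)$ tensor multiplet by taking
\begin{equation}\label{pot}
\begin{split}
\A(C)&=\int B^a_{MN}(C(s))\,\delta C^M(s)\,n^N(C(s))\,t_a(s)\,ds,\\
[t_a(s),t_b(s')]&=if_{ab}{}^c\,\delta(s-s')\,t_c(s),
\end{split}
\end{equation}
where $n$ is a conformal Killing vector. They use the cohomological variables of \cite{BG24} and two commuting lightlike conformal Killing vectors $U$ and $V$. They find a supersymmetry variation that closes on-shell and a set of fermionic equations of motion, one of which is conjectured. Every field has to obey $\Lie_n=0$, so the resulting theory is five-dimensional. They ask whether a rank-preserving map to loop space, which does not call for a reduction, can be supersymmetrized if one keeps only the supercharges of a single conformal Killing spinor.

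Other classical constructions meet the same obstacle. The equations of Lambert and Papageorgakis \cite{LP}, their curved space versions and their Lagrangians \cite{G18,L19,G20} can have more supersymmetry, but they also impose $\Lie_n=0$. The Kaluza-Klein modes are kept in \cite{HHM,BGH,GKK} at the price of nonlocality along the circle, and there the nonzero modes interact only through the zero modes. The tensor hierarchy models \cite{SSW,Koz} are six-dimensional, but their gauge field belongs to an additional vector multiplet. The nonabelian loop space variations conjectured in \cite{BG24} come without a realization by spacetime fields. Since \cite{BG} appeared, the holonomy of a loop algebra valued connection has been studied in \cite{BG26}, and an action based on $U$ and $V$ has been found for the abelian multiplet \cite{G26}. We know of no earlier supersymmetric dynamics for \eqref{pot} that avoids the reduction.

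Here we construct one. Let $M$ be a connected Lorentzian spin six-manifold with a nowhere vanishing chiral conformal Killing spinor $\eps$, and let $V$ be its Dirac current. Let $n$ be any vector field with $[V,n]=0$, and let the gauge algebra have an invariant metric. We do not use $U$, and $n$ need not be a conformal Killing vector. In light-cone gauge the bosonic fields fit into one commuting spinor $\zeta$,
\begin{equation}
B_{MN}=\bar\eps\Gamma_{MN}\zeta,\qquad \phi=-\bar\eps\zeta .
\end{equation}
With $\rho=-\Lie_V\zeta$ and $\bA_M=B_{MN}n^N+n_M\phi$, our action for $\zeta$ and the fermion $\lambda$ is
\begin{equation}\label{action}
\begin{split}
S=\int d^6x\sqrt{-g}\,\Big[&\frac12\bar\zeta_a\slashed\nabla\rho^a+\frac i2\bar\lambda_a\slashed\nabla\lambda^a\\
&-ef_{abc}\,\bA^a_M\Big(\frac13\bar\zeta^b\Gamma^M\rho^c+\frac i2\bar\lambda^b\Gamma^M\lambda^c\Big)\Big].
\end{split}
\end{equation}
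We will prove the following.
\begin{enumerate}
\item The action is Weyl invariant and has four real supersymmetries that close off-shell. The variations and all the equations of motion have a gauge covariant form in loop space.
\item The initial value problem is locally solvable for arbitrary smooth data, so no condition $\Lie_n=0$ is hidden in the equations. In Minkowski space, three modes that all carry momentum along $n$ interact directly.
\item For $e=0$ the modes with nonzero momentum along $V$ are exactly those of the selfdual tensor multiplet.
\item If $n$ is a conformal Killing vector, every solution of five-dimensional super Yang-Mills solves our equations. For spacelike $n$ the converse holds for $n$-invariant solutions, once four conditions are imposed on one hypersurface.
\item Among cubic interactions whose fermionic part is a Yukawa term proportional to $f_{abc}$, supersymmetry leaves only the choice of one spinor. For constant couplings in Minkowski space this is the choice of $n$.
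\end{enumerate}

There are two limitations. As is usual in light-cone gauge, the modes that are constant along $V$ are left undetermined. Also, the interaction depends on $V$ and $n$, so we do not claim to have found the interacting superconformal theory. We return to both points in section \ref{disc}, where we also relate one special case to six-dimensional super Yang-Mills.

Our tools are known ones. Raising and lowering spin with a conformal Killing spinor is a standard twistor method \cite{PR}. The free action gives a derivative of the selfduality equation, as for the chiral boson \cite{FJ}. The cubic term relies on the Fierz identity of super Yang-Mills theory \cite{BSS,KT}. If the flow of $V$ is viewed as time, \eqref{action} is an infinite-dimensional example of the Wess-Zumino coupling in $\mathcal N=4$ mechanics \cite{IL}. What we add is the observation that together they solve the problem above.

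In section \ref{abel} we rewrite the abelian multiplet in terms of $\zeta$, and in section \ref{trans} we describe the map to loop space. We obtain the supersymmetry variations, the equations of motion and the action in sections \ref{susy}, \ref{eom} and \ref{act}. The reduction to five dimensions is carried out in section \ref{five}. The spinor algebra is collected in two appendices.

\section{The abelian tensor multiplet in light-cone gauge}\label{abel}
We suppress the R-symmetry index. A chiral spinor then has eight real components, and $SU(2)_R$ acts on it by unit quaternions. The supersymmetry parameter is commuting and satisfies
\begin{equation}
\nabla_M\eps=\Gamma_M\eta,\qquad V^M=\bar\eps\Gamma^M\eps,\qquad \slashed V\eps=0 .
\end{equation}
A vector field and its dual one-form are denoted by the same letter. The Lie derivative $\Lie_V$ includes the Weyl weight of the field. On spinors it also includes a constant R-rotation, chosen so that $\Lie_V\eps=0$. Details are in appendix \ref{conv}.

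The abelian equations of motion are
\begin{equation}\label{abeleom}
dH=0,\qquad H=*H,\qquad \Big(\nabla^2-\frac R5\Big)\phi=0,\qquad \slashed\nabla\lambda=0,
\end{equation}
and the supersymmetry variations are, in the normalization of \cite{BG},
\begin{equation}\label{abelsusy}
\delta\phi=-i\bar\eps\lambda,\qquad \delta B_{MN}=i\bar\eps\Gamma_{MN}\lambda,\qquad \delta\lambda=\rho(H,\phi),
\end{equation}
where
\begin{equation}\label{rhoH}
\rho(H,\phi)=\frac1{12}H_{MNP}\Gamma^{MNP}\eps+\Gamma^M\eps\,\partial_M\phi+4\eta\phi .
\end{equation}
In appendix \ref{ident} we show that for selfdual $H$
\begin{align}
\bar\eps\rho(H,\phi)&=\Lie_V\phi,\label{r0}\\
\bar\eps\Gamma_{MN}\rho(H,\phi)&=-\big(\iota_VH+d(V\phi)\big)_{MN},\label{r2}\\
\slashed\nabla\rho(H,\phi)&=\frac12\nabla^PH_{PMN}\Gamma^{MN}\eps+\Big(\nabla^2\phi-\frac R5\phi\Big)\eps .\label{rD}
\end{align}
So \eqref{rhoH} maps bosonic solutions of \eqref{abeleom} to commuting solutions of the Dirac equation.

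There is also a map in the opposite direction. For a commuting spinor $\zeta$ with the chirality of $\lambda$ we put
\begin{equation}\label{Bzeta}
B_{MN}=\bar\eps\Gamma_{MN}\zeta,\qquad \phi=-\bar\eps\zeta,\qquad H=dB .
\end{equation}
From $\slashed V\eps=0$ we get the light-cone gauge condition
\begin{equation}\label{lc}
\iota_VB=V\phi .
\end{equation}
Thus $B$ determines $\phi$, and then by appendix \ref{conv} it determines $\zeta$. The commuting spinor is just a way to parametrize a two-form with eight independent components. In appendix \ref{ident} we show that, for every selfdual three-form $\Omega$,
\begin{align}
\Omega^{MNP}(dB)_{MNP}&=\frac12\bar\eps\slashed\Omega\slashed\nabla\zeta,\label{z3}\\
\nabla^NB_{MN}+\partial_M(\bar\eps\zeta)-4\bar\eta\Gamma_M\zeta&=\bar\eps\Gamma_M\slashed\nabla\zeta,\label{z1}\\
\Big(\nabla^2-\frac R5\Big)\phi&=2\bar\eta\slashed\nabla\zeta-\bar\eps\slashed\nabla^2\zeta .\label{z0}
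\end{align}
By \eqref{z3} and \eqref{z0}, the map \eqref{Bzeta} takes solutions of $\slashed\nabla\zeta=0$ to bosonic solutions of \eqref{abeleom}.

Let us compose the two maps. If we start from a solution $(H,\phi)$, then \eqref{r0} and \eqref{r2} bring us back to
\begin{equation}
(-d\iota_VH,-\Lie_V\phi)=-\Lie_V(H,\phi).
\end{equation}
If we start from a solution $\zeta$, then by \eqref{lc} the right-hand side of \eqref{r2} is $-\Lie_VB$. Since the two-form determines the spinor,
\begin{equation}\label{comp}
\rho(H,\phi)=-\Lie_V\zeta .
\end{equation}
Both maps commute with $\Lie_V$, and both compositions equal $-\Lie_V$. The maps are therefore isomorphisms between the two spaces of solutions on every eigenspace of $\Lie_V$ with nonzero eigenvalue.

On such an eigenspace $\slashed\nabla\zeta=0$ is equivalent to $\slashed\nabla\Lie_V\zeta=0$, which is the bosonic equation of \eqref{action} at $e=0$. By \eqref{comp}, the variations \eqref{abelsusy} become
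\begin{equation}\label{freesusy}
\delta\zeta=i\lambda,\qquad \delta\lambda=-\Lie_V\zeta .
\end{equation}
This proves the third statement in the introduction.

\section{The rank-preserving transgression map}\label{trans}
For a Lie algebra valued $p$-form $\alpha$ on $M$ we define
\begin{equation}
\PP(\alpha)=\frac1{p!}\int\alpha^a_{M_1\cdots M_p}(C(s))\,\delta C^{M_1}(s)\wedge\cdots\wedge\delta C^{M_p}(s)\,t_a(s)\,ds .
\end{equation}
This is the map called $\PP_4$ in \cite{BG}. An element $\int x^a(s)t_a(s)ds$ of the loop algebra is the same as a function $s\mapsto x^a(s)t_a$, and the bracket is taken pointwise in $s$. The value of $\PP(\alpha)$ at $s$ is then the pullback of $\alpha$ by the map $C\mapsto C(s)$, which is a surjective submersion from loop space to $M$. It follows that $\PP$ is injective and commutes with $d$ and with graded commutators. It also commutes with $\iota_X$ and $\Lie_X$ when the vector field $X$ is lifted to loop space as $X(C(s))$. A reparametrization of the loop only relabels the generators. As in \cite{BG}, operations that use the metric are defined on the image of the map, for instance by $*\PP(\alpha)=\PP(*\alpha)$.

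The potential \eqref{pot} is $\A=\PP(A)$ with $A_M=B_{MN}n^N$, and its field strength is
\begin{equation}
\F=d\A-ie\A\wedge\A=\PP(F),\qquad D\F=0 .
\end{equation}
This holds with no condition on $A$. The map used in \cite{BG} is a contraction with $n$ followed by $\PP$. If one asks that $\F$ lies in the image of that map, then $\iota_nF=\Lie_nA$ has to vanish, and this is the origin of the dimensional reduction. We will not ask for it.

It is convenient to have a real bracket, which we write as $(x\times y)^c=f_{ab}{}^cx^ay^b$. It is unrelated to the cross product of \cite{BG}. Then
\begin{equation}
D_M=\nabla_M+eA_M\times,\qquad F_{MN}=\partial_MA_N-\partial_NA_M+eA_M\times A_N .
\end{equation}
Adjoint indices are lowered with the invariant metric, so $f_{abc}$ is totally antisymmetric.

\section{Off-shell supersymmetry in loop space}\label{susy}
Our multiplet consists of a connection $A$ and three adjoint fields: a scalar $\phi$, an anticommuting spinor $\lambda$, and a commuting spinor $\rho$ of the same chirality. The spinors are equivalent to the two-forms
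\begin{equation}
\Psi_{MN}=\bar\eps\Gamma_{MN}\lambda,\qquad K_{MN}=\bar\eps\Gamma_{MN}\rho .
\end{equation}
Following \cite{BG}, we combine $\Lie_V$ with a gauge transformation whose parameter is
\begin{equation}
\B=\iota_VA-(V\cdot n)\phi .
\end{equation}
On an adjoint field $x$ and on the connection this gives
\begin{equation}
\begin{split}
\LV x&=\Lie_Vx+e\B\times x,\\
\LV A&=\Lie_VA-D\B=\iota_VF+D\big((V\cdot n)\phi\big).
\end{split}
\end{equation}
At fixed $\B$ we have $\LV(A+\alpha)=\LV A+\LV\alpha$ for any adjoint one-form $\alpha$.

The off-shell multiplet is defined by the two relations
\begin{equation}\label{rel}
\LV A_M=-\bar\eps\Gamma_{MN}\rho\,n^N,\qquad \LV\phi=\bar\eps\rho,
\end{equation}
and its supersymmetry variations are
\begin{equation}\label{var}
\begin{aligned}
\delta A_M&=i\bar\eps\Gamma_{MN}\lambda\,n^N,&\qquad \delta\lambda&=\rho,\\
\delta\phi&=-i\bar\eps\lambda,& \delta\rho&=-i\LV\lambda .
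\end{aligned}
\end{equation}
These are covariant under gauge transformations that depend on all six coordinates.

In loop space we use the Weyl invariant forms $\Psi_2=\PP(\Psi)$, $\K=\PP(K)$, $\Phi_1=\PP(V\phi)$ and $\Phi=\iota_n\Phi_1$. Then \eqref{rel} and \eqref{var} read
\begin{equation}
\begin{aligned}
\iota_n\K&=\iota_V\F+D\Phi,&\qquad \iota_V\K&=-\LV\Phi_1,\\
\delta\A&=-i\iota_n\Psi_2,& \delta\Psi_2&=\K,\\
\delta\Phi_1&=i\iota_V\Psi_2,& \delta\K&=-i\LV\Psi_2 .
\end{aligned}
\end{equation}
The fields $\Phi$ and $\Psi_1=-\iota_n\Psi_2$ are those of \cite{BG}. For them we get $\delta\A=i\Psi_1$, $\delta\Phi=i\iota_V\Psi_1$ and $\delta\Psi_1=-\iota_V\F-D\Phi$.

Before we check closure, let us see how much \eqref{rel} restricts the fields. We define
\begin{equation}\label{kappa}
\kappa=\slashed n\eps,\qquad\text{so that}\qquad \bar\kappa\Gamma_M=\bar\eps\Gamma_{MN}n^N-n_M\bar\eps,\qquad \Lie_V\kappa=0 .
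\end{equation}
Where $n$ is not parallel to $V$ we have $\kappa\neq0$, and $\rho\mapsto\bar\kappa\Gamma_M\rho$ has rank five by appendix \ref{conv}. Five of the seven relations thus express components of $\rho$ in terms of $A$ and $\phi$, which leaves three auxiliary components. In the other two relations $\rho$ drops out. One is $\iota_V\LV A=(V\cdot n)\LV\phi$, which is an identity. The other is $\iota_n\LV A=0$. When $\iota_nA=0$, as in \eqref{pot}, it becomes
\begin{equation}\label{remnant}
\Lie_n\B=0 .
\end{equation}
This is all that remains of the dimensional reduction. Since $\B$ transforms as a connection along $V$, we can locally remove it by an $n$-independent gauge transformation.

We now check the algebra, without using any equation of motion.
\begin{itemize}
\item Invariance of $\B$. From $V^M\bar\eps\Gamma_{MN}=-V_N\bar\eps$ we get
\begin{equation}
\delta\B=-i(V\cdot n)\bar\eps\lambda+i(V\cdot n)\bar\eps\lambda=0 .
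\end{equation}
Hence $\delta$ commutes with $\LV$.

\item Invariance of the relations. Since $\Lie_V$ annihilates $\eps$ and $n$,
\begin{equation}
\begin{split}
\delta\LV A_M&=i\bar\eps\Gamma_{MN}\LV\lambda\,n^N=-\bar\eps\Gamma_{MN}\delta\rho\,n^N,\\
\delta\LV\phi&=-i\bar\eps\LV\lambda=\bar\eps\delta\rho .
\end{split}
\end{equation}

\item Closure on $A$ and $\phi$ follows from \eqref{rel},
\begin{equation}
\delta^2A_M=i\bar\eps\Gamma_{MN}\rho\,n^N=-i\LV A_M,\qquad \delta^2\phi=-i\bar\eps\rho=-i\LV\phi .
\end{equation}

\item Closure on $\lambda$ and $\rho$ follows from $\delta\B=0$,
\begin{equation}
\delta^2\lambda=-i\LV\lambda,\qquad \delta^2\rho=-i\LV\delta\lambda=-i\LV\rho .
\end{equation}
\end{itemize}

The R-symmetry rotates $\lambda$ and leaves the bosons $A$, $\phi$ and $\rho$ fixed. For a constant quaternion $q$, the variation with parameter $q\eps$ is
\begin{equation}\label{varq}
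\begin{aligned}
\delta_qA_M&=i\bar\eps\Gamma_{MN}q^*\lambda\,n^N,&\qquad \delta_q\lambda&=q\rho,\\
\delta_q\phi&=-i\bar\eps q^*\lambda,& \delta_q\rho&=-i\LV(q^*\lambda).
\end{aligned}
\end{equation}
For $|q|=1$ this is \eqref{var} with $\lambda$ replaced by $q^*\lambda$, so the checks above apply. We get $\delta_q^2=-i|q|^2\LV$ on the bosons, and
\begin{equation}
\delta_q^2\lambda=-i|q|^2\LV\lambda-i\big(|q|^2r_V-qr_Vq^*\big)\lambda,
\end{equation}
where $r_V$ is the constant R-rotation contained in $\Lie_V$. Since $\delta_q$ is linear in $q$, this determines all the anticommutators. The four real supercharges close off-shell on the Lie derivative along $V$, a gauge transformation and a constant R-rotation.

\section{Equations of motion in loop space}\label{eom}
We introduce a second connection,
\begin{equation}\label{bA}
\bA_M=A_M+n_M\phi,\qquad \bD_M=\nabla_M+e\bA_M\times .
\end{equation}
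Its virtue is that, by \eqref{kappa}, its variation is a vector bilinear of two spinors of the same chirality,
\begin{equation}
\delta\bA_M=i\bar\kappa\Gamma_M\lambda .
\end{equation}
With the current $j^c_M=f_{ab}{}^c\bar\lambda^a\Gamma_M\lambda^b$, our equations of motion are
\begin{align}
\E_F&:=\slashed\bD\lambda=0,\label{EF}\\
\E_B&:=\slashed\bD\rho-\frac{ie}2j_M\Gamma^M\kappa=0 .\label{EB}
\end{align}

Let us show that they are supersymmetric. We apply the Fierz identity \eqref{fierz} to $\kappa$, $\lambda^a$ and $\lambda^b$, and contract with $f_{ab}{}^c$. Two of the three terms are equal, since $\lambda$ anticommutes and $f_{ab}{}^c$ is antisymmetric. This gives
\begin{equation}
(\bar\kappa\Gamma_M\lambda)\times\Gamma^M\lambda=-\frac12j_M\Gamma^M\kappa,
\end{equation}
and therefore
\begin{equation}
\delta\E_F=\slashed\bD\rho+ie(\bar\kappa\Gamma_M\lambda)\times\Gamma^M\lambda=\E_B .
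\end{equation}
The expression $\E_F$ is gauge and Weyl covariant, and the only background field in it besides the metric is $n$. Closure then gives $\delta\E_B=\delta^2\E_F=-i\LV\E_F$. Under the R-symmetry $\E_F$ rotates like $\lambda$, while $\E_B$ is invariant because it contains $\lambda$ only through $j_M$. Hence for all four supercharges
\begin{equation}
\delta_q\E_F=q\E_B,\qquad \delta_q\E_B=-i\LV(q^*\E_F).
\end{equation}
It is the Fierz identity that makes the four variations of $\E_F$ produce one and the same bosonic equation.

To pass to loop space we write the equations in terms of forms. By appendix \ref{conv}, a spinor $\E$ with the chirality of $\eps$ vanishes if and only if $\bar\eps\Gamma_M\E=0$ and $\bar\eps\slashed\Omega\E=0$ for all selfdual $\Omega$. We evaluate these contractions with \eqref{z3} and \eqref{z1}, which remain true when $\nabla$ is replaced by $\bD$. We define
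\begin{equation}
(\bD^\sharp\Psi)_M=\bD^N\Psi_{MN}+\bD_M(\bar\eps\lambda)-4\bar\eta\Gamma_M\lambda,
\end{equation}
where $\lambda$ is regarded as a pointwise linear function of $\Psi$, and we define $\bD^\sharp K$ in the same way. For the source term we use \eqref{Hbil} and the expansion of a product of three gamma matrices,
\begin{equation}
\begin{split}
\bar\eps\slashed\Omega\,\slashed j\kappa&=-2\,\Omega^{MNP}(V\wedge j\wedge n)_{MNP},\\
\bar\eps\Gamma_M\slashed j\kappa&=(V\cdot n)j_M-(V\cdot j)n_M+(n\cdot j)V_M .
\end{split}
\end{equation}
Thus \eqref{EF} and \eqref{EB} are equivalent to the loop space equations
\begin{equation}\label{loopeom}
\begin{split}
(1-*)\,\bD\Psi_2&=0,\\
\bD^\sharp\Psi_2&=0,\\
(1-*)\Big(\bD\K+\frac{ie}2\PP(V\wedge j\wedge n)\Big)&=0,\\
\bD^\sharp\K&=\frac{ie}2\PP\big((V\cdot n)j-(V\cdot j)n+(n\cdot j)V\big).
\end{split}
\end{equation}
The third one is the nonabelian selfduality equation. For $e=0$ and $K=-\Lie_VB$ it reads $\Lie_V(H-*H)=0$.

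Let us compare with \cite{BG} when the second vector field $U$ exists. The three abelian fermionic equations of that paper are the components of $\slashed\nabla\lambda=0$. Minimal coupling commutes with a pointwise linear change of variables, so \eqref{EF} is obtained from them by coupling to $\bA$ instead of $A$. In their notation, with $\Phi^\vee=\PP((U\cdot n)\phi)$, the covariant Lie derivatives change as
\begin{equation}
\widehat\Lie_U\to\widehat\Lie_U-ie[\Phi^\vee,\,\cdot\,],\qquad \widehat\Lie_V\to\widehat\Lie_V-ie[\Phi,\,\cdot\,].
\end{equation}
The first rule gives the commutator $ie[\Phi^\vee,\chi]$ that they derive, and also the commutator $-2ie[\Phi^\vee,\Psi_{-1}]$ that they conjecture. The second rule fixes the term that they call $\xi$ to be $-ie[\Phi,\Upsilon]$. If $n$ has a transverse part, the transverse derivatives couple to $\phi$ as well. These last two couplings are absent from the spacetime equations conjectured in \cite{BG} for general $n$, which were taken over from the reduction along $V$. Our Yukawa term is proportional to $n$, in agreement with \cite{LP,G20}.

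\section{The nonabelian action}\label{act}

\subsection{Construction}
We first solve the relations \eqref{rel}. Call $(\mathring A,\mathring\phi)$ a background if it satisfies them with $\rho=0$. For any background and any adjoint spinor $\zeta$ we put
\begin{equation}\label{split}
A_M=\mathring A_M+\bar\eps\Gamma_{MN}\zeta\,n^N,\qquad \phi=\mathring\phi-\bar\eps\zeta,\qquad \rho=-\LV\zeta .
\end{equation}
By \eqref{lc}, $\zeta$ drops out of $\B$, so $\LV$ depends only on the background and \eqref{rel} holds. Locally every solution of \eqref{rel} has this form. Indeed, we can integrate $\LV\zeta=-\rho$ along $V$ and then define $\mathring A$ and $\mathring\phi$ by \eqref{split}, and \eqref{rel} shows that $\LV$ annihilates them. In these variables
\begin{equation}
\bA_M=\mathring\bA_M+\bar\kappa\Gamma_M\zeta,\qquad \delta\zeta=i\lambda,\qquad \delta\lambda=-\LV\zeta,
\end{equation}
and the background does not vary. For the trivial background, $\PP(A)$ is the potential \eqref{pot}.

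We now drop boundary terms, and write $\int$ for $\int d^6x\sqrt{-g}$. For commuting adjoint spinors $x,y,z$ we define
\begin{equation}
\omega_0(y,z)=\int\bar y_a\Gamma^M(\mathring\bD_Mz)^a,\qquad T(x;y,z)=\int f_{abc}(\bar\kappa\Gamma_Mx^a)(\bar y^b\Gamma^Mz^c).
\end{equation}
Both are antisymmetric in $y$ and $z$. The Fierz identity \eqref{fierz} says that
\begin{equation}\label{cyc}
T(x;y,z)+T(y;z,x)+T(z;x,y)=0 .
\end{equation}
The full Dirac operator defines a two-form on the space of fields $\zeta$,
\begin{equation}
\omega(y,z)=\int\bar y_a(\slashed\bD z)^a=\omega_0(y,z)-eT(\zeta;y,z).
\end{equation}
This two-form is exact. To see this, let
\begin{equation}
\Theta(z)=\frac12\omega_0(\zeta,z)-\frac e3T(\zeta;\zeta,z),
\end{equation}
and let $\Theta'(y,z)$ be the first order change of $\Theta(z)$ under $\zeta\to\zeta+y$. Then by \eqref{cyc}
\begin{equation}\label{exact}
\begin{split}
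\Theta'(y,z)-\Theta'(z,y)&=\omega_0(y,z)-\frac e3\big(2T(\zeta;y,z)-T(y;z,\zeta)-T(z;\zeta,y)\big)\\
&=\omega(y,z).
\end{split}
\end{equation}
The integrand of $\Theta$ is a gauge and Weyl invariant density, and $\LV$ annihilates $\kappa$ and the background. Acting with $\LV$ on $\zeta$ and $z$ therefore gives a total derivative,
\begin{equation}\label{inv}
\Theta'(\LV\zeta,z)+\Theta(\LV z)=0 .
\end{equation}

We define the action as
\begin{equation}\label{S}
S=\delta\,\Theta(\lambda)=\Theta(\rho)+i\Theta'(\lambda,\lambda)=\Theta(\rho)+\frac i2\omega(\lambda,\lambda).
\end{equation}
In the last step we used that $\lambda$ anticommutes, so that only the antisymmetric part \eqref{exact} contributes. For the trivial background this is \eqref{action}. It is Weyl invariant, and it is invariant under gauge transformations of the fields together with the background.

Supersymmetry follows from $\delta S=\delta^2\Theta(\lambda)$, which vanishes by $\delta^2=-i\LV$ and \eqref{inv}. Since $\omega(\lambda,\lambda)$ is R-symmetric, we also get $\delta_qS=0$ for every $q$.

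Varying $\lambda$ gives \eqref{EF}. Under $\zeta\to\zeta+y$ we find, using \eqref{inv} and then \eqref{exact}, that the action changes by
\begin{equation}
\begin{split}
&\Theta'(y,\rho)-\Theta(\LV y)-\frac{ie}2T(y;\lambda,\lambda)\\
&\qquad=\Theta'(y,\rho)-\Theta'(\rho,y)-\frac{ie}2T(y;\lambda,\lambda)=\int\bar y_a\E_B^a .
\end{split}
\end{equation}
The Euler-Lagrange equations are thus exactly \eqref{EF} and \eqref{EB}. This completes the proof of the first statement in the introduction.

\subsection{The dependence on the sixth coordinate}
We should check that the equations do not imply $\Lie_n=0$ as an integrability condition. We use the following standard theorem \cite{Kato}. Consider a system $S^M(x)\partial_Mu=f(x,u)$ with smooth coefficients, where the matrices $S^M$ are symmetric and $S^M\partial_Mt$ is positive definite. For arbitrary smooth data at $t=0$ it has a unique smooth solution near any point of that surface.

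Let $t$ be a local time function with spacelike level surfaces. In a given background our system for $u=(\zeta,\rho,\lambda)$ is
\begin{equation}
\LV\zeta=-\rho,\qquad \E_B=0,\qquad \E_F=0 .
\end{equation}
The nonlinear terms contain no derivatives. The principal part of the first equation is $V^M\partial_M$, and $V^M\partial_Mt\neq0$ because $V$ is lightlike. We multiply the other two equations by $\Gamma_{\hat0}$. The matrices $\Gamma_{\hat0}\Gamma^M$ are symmetric and $\Gamma_{\hat0}\Gamma^M\partial_Mt$ is definite. After adjusting overall signs the theorem applies, with the fermions expanded in a finite Grassmann algebra.

There is thus no constraint on the initial data. In particular, if $n$ is tangent to the initial surface, the gauge invariant current $\bar\rho_a\Gamma^M\rho^a$ is free to vary along $n$.

Next we show that the modes with momentum along $n$ interact with each other. We take Minkowski space with constant $\eps$ and constant $n$ not parallel to $V$. In the complex notation of appendix \ref{conv}, a spinor is a pair of elements of $\mathbb C^4$ and a vector is an element of $\Lambda^2\mathbb C^4$. For $v_1,v_2,v_3\in\mathbb C^4$ consider plane waves with momenta and polarizations
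\begin{equation}
\begin{aligned}
k_1&=v_1\wedge v_2,&\quad k_2&=v_1\wedge v_3,&\quad k_3&=-v_1\wedge(v_2+v_3),\\
u_1&=(0,v_2),& u_2&=(v_3,0),& u_3&=(0,v_1).
\end{aligned}
\end{equation}
The momenta are lightlike, they add up to zero, and $\slashed k_iu_i=0$. With the first wave in $\zeta$ and the other two in $\lambda$, the cubic vertex is proportional to
\begin{equation}
f_{abc}(\bar\kappa\Gamma_Mu_1)(\bar u_2\Gamma^Mu_3)\propto f_{abc}\;\kappa_1\wedge v_1\wedge v_2\wedge v_3,
\end{equation}
where $\kappa=(\kappa_1,\kappa_2)$ and $\kappa_1\neq0$. For generic $v_i$ this is nonzero, and so are all the $k_i\cdot n$ and $k_i\cdot V$. A vertex that can be removed by a local field redefinition vanishes on free solutions, including complex ones, so this vertex cannot be removed. The models of \cite{HHM,BGH,GKK} have no vertex between three nonzero modes. This proves the second statement in the introduction.

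\subsection{Uniqueness of the interaction}
Take the trivial background and $f_{abc}\neq0$, and consider a cubic interaction
\begin{equation}
S_3=S_{\rm bos}[\zeta]+\int f_{abc}\,\tau(\zeta^a;\lambda^b,\lambda^c).
\end{equation}
Here $S_{\rm bos}$ is any local cubic functional. The trilinear form $\tau$ may depend on position but contains no derivatives, and we can take it to be symmetric in its last two arguments. Suppose that $S_3$ is invariant under the four variations $\delta_q\zeta=iq^*\lambda$, $\delta_q\lambda=-q\Lie_V\zeta$. We will show that it is the cubic part of \eqref{S} for some spinor $\kappa$ with $\Lie_V\kappa=0$.

The term with three fermions in $\delta_qS_3$ has no derivatives and must vanish pointwise. The product $f_{abc}\lambda^a\lambda^b\lambda^c$ is totally symmetric in the spinor indices, so
\begin{equation}\label{cond}
\tau(qx;x,x)=0
\end{equation}
for all quaternions $q$ and all commuting spinors $x$. After complexification $x=(x_1,x_2)$, and $q$ is an arbitrary $2\times2$ matrix. If we write $\tau(y;x,x)=\sum_I\tau^I(y_I;x_1,x_2)$, the condition becomes
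\begin{equation}
\tau^I(x_1;x_1,x_2)=\tau^I(x_2;x_1,x_2)=0 .
\end{equation}
We separate these equations by their degrees in $x_1$ and $x_2$. The part of $\tau^I$ that is quadratic in $x_1$ vanishes by the second equation, and the part that is quadratic in $x_2$ vanishes by the first. The mixed part is a trilinear form on $\mathbb C^4$ that vanishes when its first argument equals either of the others, so it is totally antisymmetric. The solutions of \eqref{cond} therefore form a space of dimension at most $2\cdot4=8$.

By \eqref{fierz}, the forms $(\bar\kappa\Gamma_Mx)(\bar y\Gamma^Mz)$ are solutions, and they depend injectively on the eight components of $\kappa$. Hence there are no others. Invariance under $\delta^2=-i\Lie_V$ now gives $\Lie_V\kappa=0$. This was the only property of $\kappa$ that we used to show that \eqref{S} is supersymmetric, so we can subtract its cubic part from $S_3$. What is left is a functional of $\zeta$ alone that is invariant under $\delta\zeta=i\lambda$ with arbitrary $\lambda$. It is therefore a boundary term.

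Finally, let $\eps$ and $\kappa$ be constant in Minkowski space. The spinors $\slashed n\eps$ fill the five-dimensional subspace on which $\bar\eps q\kappa=0$ for all imaginary $q$. For general $\kappa$ we write $\bar\eps q\kappa=\re(qh)$ with a quaternion $h$, and choose a unit quaternion $u$ such that $uh$ is real. Then $u\kappa=\slashed n\eps$ for some $n$. The rotation of both $\zeta$ and $\lambda$ by $u^*$ preserves the free action and replaces $\kappa$ by $u\kappa$. So here the appearance of a vector $n$ is a consequence of supersymmetry. This proves the fifth statement in the introduction.

\section{Reduction to five-dimensional super Yang-Mills}\label{five}
Now let $n$ be a conformal Killing vector, let $\iota_nA=0$, and let $\Lie_n$ annihilate all the fields. In six-dimensional notation \cite{LP,G18,G20}, five-dimensional super Yang-Mills is described by a selfdual three-form $H$ with $\iota_nH=F$. Its equations of motion are $\slashed D\lambda+e\phi\times\slashed n\lambda=0$, which is \eqref{EF}, together with
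\begin{equation}\label{5d}
\begin{split}
Y_{MN}&:=D^PH_{PMN}-e(I_Mn_N-I_Nn_M)=0,\\
Y&:=D^2\phi-\frac R5\phi-\frac{ie}2\,n\cdot j=0,
\end{split}
\end{equation}
where $I_M=\phi\times D_M\phi+\frac i2j_M$. For a constant spacelike unit vector in Minkowski space these follow from the usual Lagrangian $-\frac14F^2-\frac12(D\phi)^2+\frac i2\bar\lambda\slashed\bD\lambda$.

Given such fields, we define $\rho=\rho(H,\phi)$ by \eqref{rhoH} with $\partial$ replaced by $D$. The second relation in \eqref{rel} is the covariant form of \eqref{r0}, since $\phi\times\phi=0$. Contracting the covariant form of \eqref{r2} with $n$ gives
\begin{equation}
K_{MN}n^N=-V^PF_{PM}-D_M\big((V\cdot n)\phi\big)+\Lie_n(V_M\phi).
\end{equation}
The last term vanishes, so the first relation holds as well.

To compute $\E_B$ we use \eqref{Drho} and \eqref{GH},
\begin{align}
\slashed D\rho&=\frac12\big(D^PH_{PMN}+eF_{MN}\times\phi\big)\Gamma^{MN}\eps+\Big(D^2\phi-\frac R5\phi\Big)\eps,\\
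e\phi\times\slashed n\rho&=\frac e2\,\phi\times F_{MN}\Gamma^{MN}\eps-e(\phi\times D_M\phi)\,n_N\Gamma^{MN}\eps,\\
-\frac{ie}2\slashed j\kappa&=-\frac{ie}2\big(j_Mn_N\Gamma^{MN}+n\cdot j\big)\eps .
\end{align}
In the second line we used that $n^MD_M\phi$ is proportional to $\phi$. The commutators of $F$ with $\phi$ cancel in the sum, and we get
\begin{equation}\label{EBY}
\E_B=\frac12Y_{MN}\Gamma^{MN}\eps+Y\eps .
\end{equation}
Every solution of five-dimensional super Yang-Mills is therefore a solution of our equations, whether $n$ is spacelike, timelike or lightlike.

For the converse we take $n$ to be spacelike, and make a Weyl transformation so that $n^2=1$. Then $n$ is a Killing vector and $n^M\nabla_Mn_N=0$. The Dirac current of $\kappa$ is
\begin{equation}
W=V-2(V\cdot n)n,
\end{equation}
and in five dimensions it has the same flow lines as $V$.

Take an $n$-invariant solution of \eqref{rel}, \eqref{EF} and \eqref{EB} with $\iota_nA=0$, and define $H=(1+*)(n\wedge F)$. Both $\rho$ and $\rho(H,\phi)$ satisfy \eqref{rel}, so their difference is annihilated by $\bar\kappa\Gamma_M$. By appendix \ref{conv},
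\begin{equation}
\rho=\rho(H,\phi)+\Delta\kappa,
\end{equation}
where $\Delta$ is an adjoint imaginary quaternion. These are the three auxiliary components. The Bianchi identity gives $\iota_nDH=\Lie_nH-DF=0$, and its Hodge dual says that $D^PH_{PMN}$ is the wedge product of $n$ with a one-form. Hence $Y_{MN}=y_Mn_N-y_Nn_M$ with $y_M=Y_{MN}n^N$. With $Z_M=y_M+Yn_M$, equation \eqref{EB} becomes
\begin{equation}\label{ZD}
\slashed Z\kappa+\slashed\bD(\Delta\kappa)=0 .
\end{equation}
We contract this with $\overline{q\kappa}$ for imaginary $q$. The first term drops out, and
\begin{equation}
\re\big(q^*W^M\bD_M\Delta\big)+\overline{q\kappa}\,\Delta\slashed\nabla\kappa=0 .
\end{equation}
This is a linear homogeneous ordinary differential equation for $\Delta$ along $W$. If $\Delta$ vanishes on a hypersurface $\Sigma$ that meets every flow line of $W$, it vanishes everywhere. Then \eqref{ZD} gives $Z_M=GW_M$ for some adjoint function $G$.

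It remains to compute the divergence of $Z$. We have $D^M(n^ND^PH_{PMN})=0$. Indeed, the term with two derivatives on $H$ is proportional to $F^{MP}\times F_{MP}=0$, and the term with $\nabla^Mn^N$ vanishes because this tensor is orthogonal to $n$ in both indices. So $D^My_M=-eD^MI_M$, and
\begin{equation}
\bD^MZ_M=-eD^MI_M+e\phi\times Y=-\frac{ie}2\bD^Mj_M=0
\end{equation}
by \eqref{EF}. This is a linear homogeneous equation for $G$ along $W$. We conclude that the solution satisfies \eqref{5d} if and only if $\Delta$ and $G$ vanish on $\Sigma$. The condition $G=0$ is the Gauss law, which always has to be imposed separately in light-cone gauge. This proves the fourth statement in the introduction.

\section{Discussion}\label{disc}
We have found that the loop algebra valued potential \eqref{pot} has a supersymmetric dynamics in six dimensions. Let us list what this result does and does not settle.
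\begin{enumerate}
\item Every background, that is, every configuration with $\rho=\lambda=0$, solves our equations. These configurations are constant along $V$ up to a gauge transformation, and they account for part of the freedom in the initial data. In the free theory they lie outside the modes with nonzero momentum along $V$. In the reduced theory they are controlled by the conditions on $\Sigma$. In the full theory we have not found local equations that restrict them, and they have to be fixed by boundary conditions.

\item Bekaert, Henneaux and Sevrin \cite{BHS} have shown that the gauge invariant free action of chiral two-forms has no local deformation with a nonabelian gauge algebra. Our action is local in $\zeta$, but by \eqref{comp} $\zeta$ is obtained from $H$ and $\phi$ by an integration along $V$. So their theorem does not apply.

\item In Minkowski space with constant $\eps$ and $n$, the case $n^2=1$, $V\cdot n=0$ is a known theory in new variables. Here $W=V$ and $\B=\iota_V\bA$. Let $\bF$ be the field strength of $\bA$. We can solve \eqref{rel} by
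\begin{equation}
\rho=\frac12\bF_{MN}\Gamma^{MN}\kappa,\qquad V^M\bD_M\phi=\bF_{MN}V^Mn^N,
\end{equation}
and then $\E_B=\big(\bD^M\bF_{MN}-\frac{ie}2j_N\big)\Gamma^N\kappa$. Thus every solution of six-dimensional super Yang-Mills locally gives a solution of our equations. This shows how the little group representation $(3,1)$ can be carried by a one-form potential, which was a question in \cite{BG}. On the transverse components, $\bA_i=B_{ij}n^j+n_i\phi$ is an invertible map from $(3,1)\oplus(1,1)$ to $(2,2)$, and it is covariant only under the rotations that fix $n$. When $V\cdot n\neq0$, which is the choice made in \cite{BG}, $W$ is not parallel to $V$ and this identification is not available.

\item We have supersymmetrized the rank-preserving map, but our bosonic action is not the weighted Yang-Mills term suggested in \cite{BG}. We have established four supercharges and not the full superconformal symmetry. We have not studied quantization, where the coupling of a chiral fermion to $\bA$ raises the question of a gauge anomaly. Nor have we studied the coupling to hypermultiplets, or the Wilson surface.
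\end{enumerate}

\appendix
\section{Spinor conventions and Lie derivatives}\label{conv}
We use real $16\times16$ matrices with $\{\Gamma_M,\Gamma_N\}=2g_{MN}$ in mostly plus signature. In an orthonormal frame $\Gamma_{\hat0}$ is antisymmetric and the others are symmetric. This representation is irreducible. The matrices that commute with it form the quaternions, and transposition acts on them as the conjugation $q\mapsto q^*$. The two chiral subspaces are the symplectic Majorana-Weyl spinors. The spinors $\lambda$, $\zeta$, $\rho$, $\kappa$ and $\eta$ have the chirality opposite to that of $\eps$.

We put $\bar\alpha=\alpha^T\Gamma^{\hat0}$, which pairs opposite chiralities. For commuting spinors
\begin{equation}
\bar\alpha\beta=-\bar\beta\alpha,\qquad \overline{\Gamma_M\alpha}=-\bar\alpha\Gamma_M,\qquad \overline{q\alpha}=\bar\alpha q^* .
\end{equation}
It follows that $\bar\alpha\Gamma_M\beta$ and $\bar\alpha\Gamma_{MN}\beta$ are symmetric in $\alpha$ and $\beta$, that $\bar\alpha\Gamma_{MNP}\beta$ is antisymmetric, and that $\bar\alpha\Gamma_Mq\alpha=\re(q)\,\bar\alpha\Gamma_M\alpha$.

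After complexification a chiral spinor is a pair $x=(x_1,x_2)$ of elements of $\mathbb C^4$, and a vector is an element of $\Lambda^2\mathbb C^4$. Up to constant factors, the metric and Clifford multiplication are both given by the wedge product, and $\bar x\Gamma y=x_1\wedge y_2-x_2\wedge y_1$. From $x_1\wedge x_2\wedge x_I=0$ we get $(\bar x\Gamma_Mx)\Gamma^Mx=0$. Polarizing, we have the Fierz identity \cite{BSS,KT}
\begin{equation}\label{fierz}
(\bar x\Gamma_My)\Gamma^Mz+(\bar y\Gamma_Mz)\Gamma^Mx+(\bar z\Gamma_Mx)\Gamma^My=0
\end{equation}
for commuting spinors of the same chirality.

We use two facts about a nonzero real chiral spinor $\alpha$. Its Dirac current $w$ is nonzero, since $|w^{\hat0}|=\alpha^T\alpha$.
\begin{itemize}
\item We have $\slashed X\alpha=0$ exactly when $X$ is parallel to $w$. One direction is \eqref{fierz}, and the other follows from $\bar\alpha\Gamma_{MN}\slashed X\alpha=w_MX_N-w_NX_M$. So $X\mapsto\slashed X\alpha$ and its transpose $\beta\mapsto\bar\alpha\Gamma_M\beta$ have rank five. The kernel of the latter is three-dimensional and consists of the spinors $q\alpha$ with $q$ imaginary.
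\item By irreducibility, the Clifford algebra maps $\alpha$ onto all spinors, and by chirality it suffices to use products of at most three gamma matrices. So a spinor $\beta$ of the opposite chirality is determined by $\bar\alpha\beta$ and $\bar\alpha\Gamma_{MN}\beta$. A spinor of the same chirality is determined by $\bar\alpha\Gamma_M\beta$ and $\bar\alpha\Gamma_{MNP}\beta$.
\end{itemize}

For a three-form we write $\slashed\Omega=\Omega_{MNP}\Gamma^{MNP}$. The orientation is such that selfdual forms annihilate spinors with the chirality of $\lambda$, and antiselfdual forms annihilate those with the chirality of $\eps$. In Lorentzian signature a three-form is selfdual exactly when its contraction with every selfdual three-form vanishes.

A field has Weyl weight $c$ if it scales by $e^{-c\sigma}$ under $g\to e^{2\sigma}g$. The weights are $2$ for $\phi$, $\frac52$ for $\lambda$, $\zeta$ and $\rho$, $-\frac12$ for $\eps$, $-\frac32$ for $\kappa$, and zero for $A_M$, $B_{MN}$, $V^M$ and $n^M$. For a conformal Killing vector $X$ we add $\frac c6\nabla\cdot X$ to the Lie derivative. On spinors this gives
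\begin{equation}
\Lie^0_X=X^M\nabla_M+\frac14\nabla_MX_N\Gamma^{MN}+\frac c6\nabla\cdot X .
\end{equation}
By conformal covariance, this operator commutes with the Dirac operator on spinors of weight $\frac52$ and maps conformal Killing spinors to conformal Killing spinors.

Suppose that $[X,V]=0$. Then $\bar\eps\Gamma^M\Lie^0_X\eps=0$, so $\Lie^0_X\eps=r_X\eps$ with $r_X$ an imaginary quaternion. Since $\eps$ and $r_X\eps$ are both conformal Killing spinors, $(\partial_Mr_X)\eps=\Gamma_M\eta'$ for some $\eta'$. As $M$ varies, the left-hand side spans at most three dimensions, while the right-hand side spans five unless $\eta'=0$. Hence $r_X$ is constant. For $X=V$ this was shown in \cite{BG24}. On spinors we define
\begin{equation}
\Lie_X=\Lie^0_X-r_X .
\end{equation}
This operator annihilates $\eps$, commutes with the Dirac operator, and induces the weighted Lie derivative on bilinears.

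\section{Some identities for the two maps}\label{ident}
We allow for a gauge connection here, so that the results can be used in all sections. From $\nabla_MV_N=2\bar\eps\Gamma_N\Gamma_M\eta$ we get
\begin{equation}\label{dV}
\nabla\cdot V=12\bar\eps\eta,\qquad \nabla_MV_N-\nabla_NV_M=-4\bar\eps\Gamma_{MN}\eta .
\end{equation}
The formula $\slashed\nabla^2=\nabla^2-\frac R4$, together with $\slashed\nabla\eps=6\eta$, gives
\begin{equation}\label{eta}
\nabla^2\eps=\slashed\nabla\eta=-\frac R{20}\eps .
\end{equation}

For selfdual $H$ we have $\slashed H\Gamma_N\eps=0$, and so
\begin{equation}\label{GH}
\Gamma_N\slashed H\eps=\{\Gamma_N,\slashed H\}\eps=6H_{NPQ}\Gamma^{PQ}\eps .
\end{equation}
We contract this with $\bar\eps\Gamma_M$ and use $\bar\eps\Gamma_{MNP}\eps=0$. Together with the transposed relation we get
\begin{equation}\label{Hbil}
\bar\eps\Gamma_{MN}\slashed H\eps=\bar\eps\slashed H\Gamma_{MN}\eps=-12V^PH_{PMN}.
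\end{equation}
Equations \eqref{r0} and \eqref{r2} follow from \eqref{dV}, \eqref{Hbil} and $\bar\eps\Gamma_{MN}\Gamma_P\eps=V_Mg_{NP}-V_Ng_{MP}$.

Next we act with $\slashed D$ on the three terms in \eqref{rhoH}. Using $\Gamma^Q\Gamma^{MNP}\Gamma_Q=0$ and $\Gamma^Q\Gamma^M\Gamma_Q=-4\Gamma^M$, we find
\begin{equation}
\begin{split}
\frac1{12}\slashed D(\slashed H\eps)&=\frac12D^PH_{PMN}\Gamma^{MN}\eps,\\
\slashed D(\Gamma^M\eps\,D_M\phi)&=D^2\phi\,\eps+\frac e2F_{MN}\times\phi\,\Gamma^{MN}\eps-4\Gamma^M\eta\,D_M\phi,\\
4\slashed D(\eta\phi)&=4\Gamma^M\eta\,D_M\phi-\frac R5\phi\,\eps .
\end{split}
\end{equation}
The sum is
\begin{equation}\label{Drho}
\slashed D\rho(H,\phi)=\frac12\big(D^PH_{PMN}+eF_{MN}\times\phi\big)\Gamma^{MN}\eps+\Big(D^2\phi-\frac R5\phi\Big)\eps,
\end{equation}
which reduces to \eqref{rD} for $e=0$.

For the opposite map we use $\nabla_M\bar\eps=-\bar\eta\Gamma_M$. With $B_{MN}=\bar\eps\Gamma_{MN}\zeta$ we get
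\begin{equation}
\Omega^{MNP}(DB)_{MNP}=\frac12\bar\eps\{\Gamma^M,\slashed\Omega\}D_M\zeta-3\bar\eta\slashed\Omega\zeta .
\end{equation}
A selfdual $\Omega$ annihilates $\zeta$ and $D_M\zeta$, and what remains is \eqref{z3}. Equation \eqref{z1} follows by adding
\begin{equation}
D^NB_{MN}=\bar\eps\Gamma_{MN}D^N\zeta+5\bar\eta\Gamma_M\zeta,\qquad D_M(\bar\eps\zeta)=\bar\eps D_M\zeta-\bar\eta\Gamma_M\zeta .
\end{equation}
Finally, for $e=0$, \eqref{eta} gives
\begin{equation}
\nabla^2(\bar\eps\zeta)=-\frac R{20}\bar\eps\zeta-2\bar\eta\slashed\nabla\zeta+\bar\eps\Big(\slashed\nabla^2+\frac R4\Big)\zeta,
\end{equation}
which is \eqref{z0}.

\end{document}
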